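\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Qkm}{\mathfrak{X}}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
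\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cas}{cas}

\title[Harish-Chandra modules for quantum symmetric pairs]{$K$-matrices and the subrepresentation theorem for quantum symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quantum symmetric pair determines a category of Harish-Chandra modules, which is a $q$-analogue of the representation theory of a real semisimple Lie group. We prove the basic structure theorems for this category, for all Satake diagrams of finite type and $0<q<1$. Every simple module embeds into a principal series module. Principal series modules have finite length, and only finitely many simple modules share an infinitesimal character. Moreover, the Hecke algebras which govern the category are intersections of Hecke algebras for Satake diagrams of rank one. The main tool is the quasi $K$-matrix.
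\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\g$ be a complex semisimple Lie algebra and $\mathfrak{k}$ the fixed Lie subalgebra of an involution with Satake diagram $(X,\tau)$. G.~Letzter constructed a right coideal subalgebra $B$ of $U=U_q(\g)$ which deforms $U(\mathfrak{k})$, see \cite{Let99}, \cite{Kol14}. Much of the recent work on $B$ depends on the quasi $K$-matrix $\Qkm$, which was found by H.~Bao and W.~Wang \cite{BW18} and constructed in general in \cite{BK19}, \cite{AV22}. It gives rise to canonical bases and to braided module categories \cite{Kol20}. L.~Dobson and S.~Kolb \cite{DK19} showed, in type $A$ and for $X=\emptyset$, that $\Qkm$ is a product of quasi $K$-matrices of rank one. Their conjecture that this holds in all finite types was proved by W.~Wang and W.~Zhang \cite{WZ23}.

In the present paper we apply $K$-matrices to the subject for which quantum symmetric pairs were first introduced, harmonic analysis. On the compact side there is a detailed theory of spherical functions, see for example \cite{Let04}, \cite{MS25}. The non-compact side is much less developed. Letzter initiated a theory of Harish-Chandra modules in terms of $U$-modules in \cite{Let00}. More recently, K.~De Commer \cite{DC24} proposed a quantisation of all real semisimple Lie groups $G_{\mathbb{R}}=KAN$. Here $B$ takes the place of $K$, and the coordinate algebra $\cA$ of the compact quantum symmetric space takes the place of $AN$. We work with this model. For Satake diagrams of diagonal type it gives the complex semisimple quantum groups, whose simple Harish-Chandra modules are classified by results of A.~Joseph and G.~Letzter \cite{JL95}, see \cite{VY20}. The case of $SL(2,\mathbb{R})$ was worked out by De Commer and J.~R.~Dzokou Talla \cite{DD24}.

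The classical theory starts from three theorems, see \cite[Chapters 3, 4]{Wal88}. Every simple $(\g,K)$-module is a subquotient of a principal series. Principal series have finite length. Finally, by a theorem of W.~Casselman, every simple $(\g,K)$-module is a submodule of a principal series \cite{CM82}. The last result is the starting point for the Langlands classification. We are not aware of a quantum analogue of any of these theorems for general Satake diagrams. One obstacle is that there is no group on which to study matrix coefficients. Another is that $B$ does not in general meet the Cartan part of $U$ in a Cartan subalgebra, so that $B$-types have no obvious weights.

\subsection{Results}
Let $0<q<1$ and choose the parameters of $B$ such that $B$ is a $*$-subalgebra. A \emph{Harish-Chandra module} is a right $\cA$-module with a compatible semisimple action of $B$, see Definition \ref{def:HC}. Let $H\subseteq B$ be the Hopf subalgebra generated by the black dots and the $\Theta$-fixed part of the Cartan subalgebra, and let $T$ be the maximal torus. For each simple $H$-module $\xi$ of integral type and each $t\in T$ there is a principal series module $I(\xi,t)$. Our main result is the quantum subrepresentation theorem.

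\medskip

\noindent{\bf Theorem A.} (Theorem \ref{thm:sub}) \textit{For any Satake diagram of finite type, every simple Harish-Chandra module is isomorphic to a submodule of a principal series module $I(\xi,t)$.}

\medskip

The second result contains the analogues of Harish-Chandra's finiteness theorems. Let $Z$ be the complexified representation ring of $U$.

\medskip

\noindent{\bf Theorem B.} (Theorems \ref{thm:subquotient}, \ref{thm:length}, Corollary \ref{cor:finite}) \textit{The algebra $Z$ acts on all Harish-Chandra modules by natural endomorphisms, and the following hold:
\begin{enumerate}
\item On every simple Harish-Chandra module $Z$ acts by a character, and all $B$-multiplicities are finite.
\item Every principal series module has finite length.
\item For each character of $Z$ there are only finitely many simple Harish-Chandra modules, up to isomorphism.
\item A Harish-Chandra module has finite length if and only if it is finitely generated and annihilated by an ideal of finite codimension in $Z$.
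\end{enumerate}}

\medskip

The category is controlled by the Hecke spaces $\cH(Y,Y')=\Hom_B(Y,Y'\ot\cA)$ for finite dimensional $U$-modules $Y,Y'$. Via the principal series they embed into matrix valued Laurent polynomials on $T$. Like the quasi $K$-matrix in \cite{DK19}, they are determined by rank one. This is an algebraic Paley--Wiener theorem.

\medskip

\noindent{\bf Theorem C.} (Theorem \ref{thm:rankone}) \textit{If $X\neq I$, then $\cH(Y,Y')=\bigcap_J\cH_J(Y,Y')$ as spaces of functions on $T$, where $J=X\cup\{i,\tau(i)\}$ runs over the Satake subdiagrams of rank one.}

\medskip

The quasi $K$-matrix enters through its intertwiner property and its triangular shape. We compare two $K$-matrices, one coming from $B$ and one from $\cA$. The quantum trace of their quotient gives the action of $Z$. This construction follows the pattern of the central elements in \cite{Dri90}, \cite{KS09} and of Sklyanin's transfer matrices \cite{Skl88}. The subquotient theorem then follows as in \cite{Lep73}. The determinant of a similar quotient bounds the smallest $B$-type of any subquotient of $I(\xi,t)$, and this proves finite length.

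Theorem A is the hardest step. Following Casselman we study the asymptotics of matrix coefficients, but the variable is now a dominant weight. The argument is modelled on the cuspidality criterion for $p$-adic groups \cite{BZ76}. If all Jacquet modules of a simple module vanish, then its matrix coefficients decay faster than any exponential. They then define a holomorphic function on $T$ which is annihilated by a nonzero Laurent polynomial, and this is impossible.

The proof of Theorem C uses a quantum version of Kostant's branching law \cite{Kos04}. For a related restriction theorem in the group case see \cite{Bal11}. We do not obtain a Langlands parametrisation of the simple modules, and we do not determine which of them are unitary.

\subsection{Organisation}
In Section \ref{sec:HC} we fix notation, state the results which we quote, and introduce Harish-Chandra modules and their Hecke algebras. In Section \ref{sec:K} we use $K$-matrices to prove Theorem B. Theorem A is proved in Section \ref{sec:sub}. Section \ref{sec:rankone} contains the proof of Theorem C and only depends on Section \ref{sec:HC}.

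\section{Harish-Chandra modules}\label{sec:HC}

In this section we set up the category of Harish-Chandra modules. We will argue by induction over Levi subalgebras, and hence we allow $\g$ to be reductive.

\subsection{Quantised enveloping algebras}
Fix $0<q<1$. Let $P$ be a lattice with a positive definite rational form $(-,-)$. Assume that $P$ contains the simple roots $\alpha_i$, $i\in I$, of a root system, and that $\langle\lambda,\alpha_i^\vee\rangle=2(\lambda,\alpha_i)/(\alpha_i,\alpha_i)$ is an integer for all $\lambda\in P$. We write $Q$ for the root lattice, $Q^+=\sum_i\N_0\alpha_i$, $W$ for the Weyl group, $w_0$ for its longest element, and $\rho$ for the half sum of positive roots. We write $\mu\le\lambda$ if $\lambda-\mu\in Q^+$. A subscript $J\subseteq I$ indicates the corresponding object for the simple roots in $J$. We call $\g$ semisimple if $\Q Q=\Q P$. For each $i\in I$ fix a positive multiple $\nu_i\in Q$ of the fundamental weight in $\Q Q$.

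Let $U$ be the quantised enveloping algebra over $\C$ with generators $E_i,F_i$ and $K_\lambda$ for $\lambda\in P$, and set $K_i=K_{\alpha_i}$. It is a Hopf $*$-algebra with
\[
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\quad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i,\quad E_i^*=F_iK_i,
\]
and $K_\lambda^*=K_\lambda$. Let $U^\pm$, $U^0$ be the usual subalgebras. We use Sweedler notation without summation signs. The antipode satisfies $S^2(u)=K_{-2\rho}uK_{2\rho}$.

Let $\cC$ be the category of finite dimensional $U$-modules with weights in $P$. We equip each object with an invariant inner product. For dominant $\lambda$ let $L(\lambda)$ be the simple module with \emph{lowest} weight $-\lambda$. The torus $T=\Hom(P,\C^\times)$ acts on all objects of $\cC$, and we consider $K_\lambda$ as an element of $T$ for all $\lambda\in\Q P$. The braiding $c_{Y,N}:Y\ot N\to N\ot Y$ is the action of the $R$-matrix followed by the flip, where
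\begin{equation}\label{eq:R}
R=q^{(\cdot,\cdot)}\sum_{\beta\in Q^+}R_\beta,\qquad R_0=1,\quad R_\beta\in U^-_{-\beta}\ot U^+_\beta.
\end{equation}
Set $\cas(\lambda)=(\lambda,\lambda+2\rho)$. On a summand $L(\lambda)$ of $L(\mu)\ot L(\nu)$ the double braiding acts by $q^{\cas(\lambda)-\cas(\mu)-\cas(\nu)}$.

Let $\cO=\bigoplus_\lambda\cO^\lambda$ be the algebra of matrix coefficients of $\cC$, where $\cO^\lambda$ belongs to $L(\lambda)$. It is a Hopf $*$-algebra with $f^*(x)=\overline{f(S(x)^*)}$, and a $U$-module algebra with $(uf)(x)=f(xu)$. The Haar state $\mathbf{h}$ defines an inner product $\langle f,f'\rangle=\mathbf{h}(f^*f')$ for which the $U$-action is a $*$-representation and the $\cO^\lambda$ are orthogonal. Set $\cO^{\le n}=\bigoplus_{|\lambda|\le n}\cO^\lambda$, so that $\cO^{\le m}\cO^{\le n}\subseteq\cO^{\le m+n}$. Left multiplication by any element of $\cO$ is a bounded operator. The Schur orthogonality relations \cite[Chapter 11]{KS97} imply that for any compact subset of $T$ there exists $C$ such that
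\begin{equation}\label{eq:evalbound}
|f(t)|\le C^{\,n+1}\|f\|\qquad\mbox{for all $f\in\cO^{\le n}$ and all $t$ in this subset.}
\end{equation}
Indeed, the matrix coefficients of $L(\lambda)$ in an orthonormal weight basis are orthogonal, and their number, their inverse norms and their values at $t$ are bounded exponentially in $|\lambda|$.

\subsection{Quantum symmetric pairs}
Let $(X,\tau)$ be a Satake diagram, and assume that $\tau$ extends to an isometric involution of $P$. Set $\Theta=-w_X\tau$, where $w_X$ is the longest element of $W_X$, and $P^{\pm\Theta}=\{\lambda\in P\mid\Theta\lambda=\pm\lambda\}$. Recall that $\Theta\alpha_j=\alpha_j$ for $j\in X$ and $-\Theta\alpha_i\in Q^+$ for $i\notin X$. Let $\cM_X$ be generated by $E_j,F_j,K_j^{\pm1}$ for $j\in X$, let $U^0_\Theta$ be spanned by the $K_\lambda$ with $\lambda\in P^\Theta$, and set $H=\cM_XU^0_\Theta$. The right coideal subalgebra $B=B_{\mathbf{c},\mathbf{s}}$ is generated by $H$ and the elements
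\[
B_i=F_i-c_is(\tau(i))T_{w_X}(E_{\tau(i)})K_i^{-1}+s_iK_i^{-1}\qquad\mbox{for $i\in I\setminus X$,}
\]
with notation and admissible parameters as in \cite[Section 5]{Kol14}. Set $B_j=F_j$ for $j\in X$.

For a $\tau$-stable subset $X\subseteq J\subseteq I$ let $U_J$ be generated by $U^0$ and $E_j,F_j$ for $j\in J$. Let $B_J\subseteq U_J$ be generated by $H$ and the $B_j$ for $j\in J$. This is again a quantum symmetric pair, with the same lattice $P$. \emph{We assume throughout that $B_J^*=B_J$ for all such $J$.} Parameters with this property exist for every Satake diagram, see \cite[Section 3]{DNTY19}, \cite[Section 4]{DM20}; the conditions given there concern each $\tau$-orbit separately. In particular, all objects of $\cC$ are semisimple over $B$. We write
\[
B^\rho=K_\rho BK_{-\rho}.
\]

\begin{lemma}\label{lem:Iwasawa}
Let $L$ be a $U$-module generated by a lowest weight vector $u$, and let $Y$ be a $B$-module. Then $Y\ot L$ is generated by $Y\ot u$ as a $B$-module. Moreover, $U=B^\rho U^-U^0$.
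\end{lemma}

\begin{proof}
For all $i\in I$ we have
\begin{equation}\label{eq:Bistar}
B_i^*\in K_i^{-1}E_i+U^-U^0,\qquad \Delta(B_i^*)\in1\ot K_i^{-1}E_i+B\ot U^-U^0.
\end{equation}
The first claim follows by induction over the height of weights in $L$. Induction over the degree in the $E_i$ gives $U=BU^-U^0$, and we conjugate by $K_\rho$.
\end{proof}

We quote two results. The references work with an indeterminate $q$, but the proofs only use that $q$ is not a root of unity; see \cite{DM20} for real $q$. The first result is \cite[Proposition 6.2]{Kol14}. Let $\cM_X^\pm=\cM_X\cap U^\pm$.

\begin{theorem}\label{thm:basis}
If the monomials $F_{i_1}\cdots F_{i_n}$, for $(i_1,\dots,i_n)$ in some set of words, form a basis of $U^-$, then the monomials $B_{i_1}\cdots B_{i_n}$ form a basis of $B$ as a left $\cM_X^+U^0_\Theta$-module.
\end{theorem}

The second result is the existence of $K$-matrices, see \cite[Theorem 6.10, Corollary 7.7]{BK19} and, for general parameters, \cite[Theorem 8.8]{AV22}. For $N\in\cC$ let $N'$ be the twist of $N$ by the involutive diagram automorphism $-\tau w_0$.

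\begin{theorem}\label{thm:Kmatrix}
For each $N\in\cC$ there exist $B$-linear isomorphisms
\[
\cK^\pm=\cK^\pm_0+\sum_{\beta}\cK_\beta^\pm:N\to N',\qquad\cK^\pm_\beta(N_\nu)\subseteq N'_{\Theta\nu\pm\beta},
\]
where $\beta$ runs over the nonzero elements of $Q^+\cap P^{-\Theta}$, and $\cK_0^\pm$ maps $N_\nu$ bijectively onto $N'_{\Theta\nu}$.
\end{theorem}

Here $\cK^+$ is the product of the quasi $K$-matrix $\Qkm=1+\sum_\beta\Qkm_\beta$, a Cartan factor, and the Lusztig operators for $w_X$ and $w_0$. The map $\cK^-$ is the inverse of the map $\cK^+$ for $N'$. For reductive $\g$ one uses the $K$-matrix of the semisimple part; linearity over $U^0_\Theta$ follows from the condition on weights.

\subsection{The quantum symmetric space}
Define
\[
\cA=\{a\in\cO\mid a(bx)=\vep(b)a(x)\mbox{ for all }b\in B^\rho,\ x\in U\},
\]
and set $\cA^\lambda=\cA\cap\cO^\lambda$ and $\Lambda^+=\{\lambda\mid\cA^\lambda\ne0\}$. As $B^\rho$ is a right coideal, $\cA$ is a $U$-stable subalgebra of $\cO$.

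\begin{lemma}\label{lem:A}
\begin{enumerate}
\item The algebra $\cA$ is a $*$-subalgebra of $\cO$, and restriction of functions to $U^-U^0$ is injective on $\cA$.
\item For $a\in\cA$, $t\in T$ and $m\in H$ we have $a(tmx)=\vep(m)a(tx)$. The restriction of $a$ to $T$ lies in $\C[P^{-\Theta}]$.
\item For $\lambda\in\Lambda^+$ we have $\Theta\lambda=-\lambda$ and $\cA^\lambda\cong L(\lambda)$. There is a lowest weight vector $a_\lambda\in\cA^\lambda$ with $a_\lambda(1)=1$, and $a_\lambda a_\mu=a_{\lambda+\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $a\in\cA$ can be written as $a(x)=\langle\eta,xy\rangle$, where the vector $\eta$ is invariant under the right coideal $(B^\rho)^*=K_{-\rho}BK_\rho$. For $b$ in this coideal we have $S^{-1}(b)\eta=S^{-1}(b_{(2)})b_{(1)}\eta=\vep(b)\eta$. Hence $\eta$ is invariant under $S^{-1}(K_{-\rho}BK_\rho)=S(B^\rho)$. Therefore $a^*(x)=\langle y,S(x)\eta\rangle$ defines an element of $\cA$. The injectivity in (1) follows from Lemma \ref{lem:Iwasawa}.

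Part (2) holds as $tHt^{-1}=H\subseteq B^\rho$ and $U^0_\Theta\subseteq H$. By Lemma \ref{lem:Iwasawa} a $B^\rho$-invariant functional on $L(\lambda)$ is determined by its value on a lowest weight vector. This gives (3), because $a_\lambda a_\mu$ is again a lowest weight vector.
\end{proof}

\subsection{Harish-Chandra modules and principal series}
Call a simple module over $B$ or $H$ \emph{integral} if it occurs in an object of $\cC$. An integral simple $H$-module is generated by an $\cM_X$-highest weight vector of some weight $\mu\in P$. We denote it by $\xi_\mu$. Its isomorphism class determines, and is determined by, $\mu+\Theta\mu$.

\begin{definition}\label{def:HC}
A \emph{Harish-Chandra module} is a right $\cA$-module $V$ with a left action of $B$, such that $V$ is a sum of integral simple $B$-modules and the action map $V\ot\cA\to V$ is $B$-linear.
\end{definition}

Up to left-right conventions this is the algebraic form of the representations considered in \cite{DC24}, \cite{DD24}. For $Y,Y'\in\cC$ define
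\[
V[Y]=\Hom_B(Y,V),\qquad\cH(Y,Y')=\Hom_B(Y,Y'\ot\cA)\subseteq\Hom(Y,Y')\ot\cA.
\]
The Harish-Chandra module $Y\ot\cA$ is projective and represents the exact functor $V\mapsto V[Y]$. These projectives generate the category, and $\cH(Y,Y')$ is the space of morphisms $Y\ot\cA\to Y'\ot\cA$. Composition is the usual product of matrices with entries in $\cA$. In particular, $V[Y]$ is a right module over the \emph{Hecke algebra} $\cH(Y)=\cH(Y,Y)$. We use the following standard properties of projective objects. If $V$ is simple, then $V[Y]$ is zero or simple. If moreover $V[Y]\neq0$ is a subquotient of $V_1[Y]$, then $V$ is a subquotient of $V_1$.

The algebra $\cH(Y)$ is a $*$-subalgebra of $\End(Y)\ot\cA$, because the adjoint of a $B$-linear operator on $Y\ot\cA$ is $B$-linear. We give $\cH(Y,Y')$ the Hilbert--Schmidt inner product $\langle h,h'\rangle=(\tr\ot\mathbf{h})(h^*h')$. The subspaces $\cH^\lambda(Y,Y')=\Hom_B(Y,Y'\ot\cA^\lambda)$ are mutually orthogonal.

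Let $\xi$ be an integral simple $H$-module and $t\in T$. The algebra $B$ acts by right translation on the space of $H$-linear maps $\phi:B\to\xi$. The \emph{principal series} $I(\xi,t)$ is the sum of all integral simple submodules of this space, with
\[
(\phi a)(b)=\phi(b_{(1)})\,a(tb_{(2)})\qquad\mbox{for $a\in\cA$.}
\]
By Lemma \ref{lem:A}(2) this is a Harish-Chandra module, and it only depends on the restriction of $t$ to $P^{-\Theta}$. Evaluation at $1\in B$ gives isomorphisms
\begin{gather}
\Hom(V,I(\xi,t))\cong\{f\in\Hom_H(V,\xi)\mid f(va)=a(t)f(v)\mbox{ for all }v,a\},\label{eq:Frob}\\
I(\xi,t)[Y]\cong\Hom_H(Y,\xi).\label{eq:IY}
\end{gather}
Under \eqref{eq:IY} an element $h$ of a Hecke space acts by $f\mapsto f\circ h(t)$, where $h(t)$ is obtained by evaluating the entries of $h$ at $t$.

\subsection{Restriction to the torus}
For $h\in\cH^\lambda(Y,Y')$ define $\lead(h)\in\Hom(Y,Y')$ by
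\[
h=\lead(h)\ot a_\lambda+\mbox{terms whose second factor has higher weight.}
\]
We write $h^\dagger:Y'\ot\cA^\lambda\to Y$ for the Hilbert space adjoint of $h$. It is $B$-linear, and
\begin{equation}\label{eq:leaddagger}
h^\dagger(y'\ot a_\lambda)=\|a_\lambda\|^2\lead(h)^*y'.
\end{equation}

\begin{lemma}\label{lem:lead}
The map $\lead$ is injective on $\cH^\lambda(Y,Y')$. Restriction to $T$ is an injective map
\[
\cH(Y,Y')\to\Hom_H(Y,Y')\ot\C[P^{-\Theta}]
\]
which is compatible with products. If $h=\sum_\lambda h^\lambda$ with $h^\lambda\in\cH^\lambda(Y,Y')$, then each exponent of $h(t)$ is $\ge-\lambda$ for some $\lambda$ with $h^\lambda\neq0$. If $\lambda$ is maximal with $h^\lambda\ne0$, then the coefficient of $t(-\lambda)$ in $h(t)$ is $\lead(h^\lambda)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:leaddagger} and Lemma \ref{lem:Iwasawa}. A vector $a\in\cA$ of weight $\nu$ satisfies $a(t)=a(1)t(\nu)$. This proves the last two claims and hence injectivity. The $B$-linearity of $h$ means that $h(x)b=b_{(1)}h(xb_{(2)})$ for $b\in B$. By Lemma \ref{lem:A}(2) it follows that $h(t)$ is $H$-linear. Evaluation at $t$ is multiplicative as $t$ is grouplike.
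\end{proof}

\section{$K$-matrices and finiteness}\label{sec:K}

In this section we prove Theorem B. A $K$-matrix gives two operators on a Harish-Chandra module, one via $B$ and one via $\cA$. Both are triangular with respect to the same filtration, and hence their quotient can be analysed on the principal series.

\subsection{Central elements}\label{sec:central}
Define the degree of a weight $\nu$ to be $(\rho-\rho_X,\nu)$. The degree of $\alpha_i$ is zero for $i\in X$ and positive otherwise, and $\Theta$ changes the sign of the degree. For $N\in\cC$ let $N_{\ge d}$ and $N_{\le d}$ be the sums of weight spaces of degree $\ge d$ and $\le d$, respectively.

Write $\cK=\cK^-$ and $\cK_0=\cK_0^-$. For $Y\in\cC$ consider the $B$-linear isomorphism
\[
\cK_Y=c_{N',Y}\circ(\cK\ot1)\circ c_{Y,N}=R_{21}(1\ot\cK)R:\ Y\ot N\to Y\ot N'.
\]
Let $R_X$ be the part of \eqref{eq:R} with $\beta\in Q_X$. By Theorem \ref{thm:Kmatrix} the map $\cK_Y$ sends $Y\ot N_{\ge d}$ onto $Y\ot N'_{\le-d}$ for all $d$, and the associated graded map is
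\begin{equation}\label{eq:grK}
\operatorname{gr}\cK_Y=(R_X)_{21}(1\ot\cK_0)R_X.
\end{equation}
For $\mu\in P$ and $t\in T$ define $\gamma_{\mu,t}\in T$ by
\begin{equation}\label{eq:gamma}
\gamma_{\mu,t}(\nu)=t(\nu-\Theta\nu)\,q^{-(\mu+\rho,\,\nu+\Theta\nu)}.
\end{equation}

\begin{proposition}\label{prop:central}
For all $N,Y\in\cC$ there exists $z_N\in\cH(Y)$ such that $z_N(t)$ acts on the $\xi_\mu$-isotypic component of $Y$ by the scalar
\[
\ch_N(\gamma_{\mu,t})=\sum_\nu\dim(N_\nu)\,\gamma_{\mu,t}(\nu).
\]
\end{proposition}

\begin{proof}
The map $\cK^\rho=K_\rho\cK K_{-\rho}$ is $B^\rho$-linear. Define $\cL:N\to\cO\ot N'$ by
\[
\cL(n)(x)=S^{-1}(x_{(2)})\,\cK^\rho\,x_{(1)}n.
\]
The identity $u_{(2)}S^{-1}(u_{(1)})=\vep(u)$ shows that $\cL$ is $U$-linear. The identity $S^{-1}(b_{(2)})b_{(1)}=\vep(b)$ and the coideal property show that $\cL$ takes values in $\cA\ot N'$. Hence $(1\ot\cL)\cK_Y^{-1}:Y\ot N'\to Y\ot\cA\ot N'$ is $B$-linear. So is its partial quantum trace
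\[
z_N=\tr_{N'}\big(K_{-2\rho}\,(1\ot\cL)\,\cK_Y^{-1}\big):Y\to Y\ot\cA,
\]
where $K_{-2\rho}$ acts on $N'$.

Evaluating $\cL$ at $t$ gives $t^{-1}\cK^\rho t$. This map sends $N_{\ge d}$ to $N'_{\le-d}$, and the associated graded map is $t(\nu-\Theta\nu)q^{(\rho,\Theta\nu-\nu)}\cK_0$ on $N_\nu$. The trace can be computed on the associated graded space.

Let $y\in Y$ be an $\cM_X$-highest weight vector of weight $\mu$, and let $n'\in N'_{\Theta\nu}$. Then $(R_X)_{21}^{-1}$ acts on $y\ot n'$ by $q^{-(\mu,\Theta\nu)}$, and $n=\cK_0^{-1}n'$ has weight $\nu$. Moreover, $R_X^{-1}(y\ot n)$ equals $q^{-(\mu,\nu)}y\ot n$ up to terms whose second factor has a weight different from $\nu$. These terms do not contribute to the trace. By \eqref{eq:grK} we obtain
\[
z_N(t)y=\sum_\nu\dim(N_\nu)\,q^{-2(\rho,\Theta\nu)}\,t(\nu-\Theta\nu)\,q^{(\rho,\Theta\nu-\nu)}\,q^{-(\mu,\nu+\Theta\nu)}\,y=\ch_N(\gamma_{\mu,t})\,y.
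\]
As $z_N(t)$ is $H$-linear, the claim follows.
\end{proof}

Identify $Z$ with $\C[P]^W$ via $N\mapsto\ch_N$. By Lemma \ref{lem:lead} and Proposition \ref{prop:central}, the assignment $N\mapsto z_N$ is an algebra homomorphism $Z\to\cH(Y)$, and $z_Nh=hz_N$ for all $h\in\cH(Y,Y')$. Thus $Z$ acts by natural endomorphisms on the projective generators, and hence on all Harish-Chandra modules. On $I(\xi_\mu,t)$ it acts by evaluation at $\gamma_{\mu,t}$.

\subsection{The subquotient theorem}

\begin{theorem}\label{thm:subquotient}
The spaces $\cH(Y,Y')$ are finitely generated $Z$-modules. Every simple Harish-Chandra module $V$ is a subquotient of a principal series. In particular, $Z$ acts on $V$ by a character and $\dim V[Y]\le\dim Y$ for all $Y\in\cC$.
\end{theorem}

\begin{proof}
The ring $\C[P]$ is finite over $Z$, and $(1-\Theta)P$ has finite index in $P^{-\Theta}$. By \eqref{eq:gamma} it follows that $\Hom_H(Y,Y')\ot\C[P^{-\Theta}]$ is a finitely generated $Z$-module. As $Z$ is noetherian, Lemma \ref{lem:lead} gives the first claim.

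Choose $Y$ with $V[Y]\ne0$ and set $\mathcal{F}=\End_H(Y)\ot\C[P^{-\Theta}]\supseteq\cH(Y)$. The simple $\cH(Y)$-module $V[Y]$ is finitely generated over $Z$, and hence it is annihilated by a maximal ideal $\mathfrak{m}$ of $Z$. By the Artin--Rees lemma we have $\cH(Y)\cap\mathfrak{m}^n\mathcal{F}\subseteq\mathfrak{m}\cH(Y)$ for some $n$. Therefore $V[Y]$ is a subquotient of the finite dimensional right module $\mathcal{F}/\mathfrak{m}^n\mathcal{F}$. The simple right $\mathcal{F}$-modules are the nonzero spaces $I(\xi,t)[Y]$, see \eqref{eq:IY}. Hence $V[Y]$ is a subquotient of one of them, and $V$ is a subquotient of $I(\xi,t)$.
\end{proof}

\begin{remark}
By Schur's lemma $Z$ acts by scalars in any irreducible $*$-representation of $\cH(Y)$ on a Hilbert space. The proof above then shows that such a representation has dimension at most $\dim Y$. This is the analogue of the admissibility of irreducible unitary representations.
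\end{remark}

\subsection{Finite length}
In this subsection $\g$ is semisimple. Fix $N\in\cC$ which contains $L(\nu_i)$ for all $i\in I$ and satisfies $N'\cong N$. We identify $N'$ with $N$, so that $\cK$ and $\cK_Y$ become automorphisms.

The module $N^*$ also satisfies $(N^*)'\cong N^*$. Let $k\in\End(N)$ be the transpose of the automorphism $K_\rho\cK^+K_{-\rho}$ of $N^*$. Then $k$ is invertible and commutes with $S(B^\rho)$. Moreover, $k$ maps $N_{\ge d}$ onto $N_{\le-d}$. Let $k_0$ be the associated graded map. Define $\ell\in\End(N)\ot\cO$ by
\[
\ell(x)=S(x_{(1)})\,k\,x_{(2)}.
\]
As a map $N\to N\ot\cO$ the element $\ell$ is $U$-linear. Its entries lie in $\cA$, because $S(b_{(1)})kb_{(2)}=\vep(b)k$ for $b\in B^\rho$. Hence $1\ot\ell\in\cH(Y\ot N)$ for all $Y\in\cC$. The assignment $k\mapsto\ell$ is multiplicative, so $\ell$ is annihilated by the minimal polynomial of $k$. Set
\[
M_Y=\cK_Y^{-1}\,(1\ot\ell)\in\cH(Y\ot N).
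\]

\begin{lemma}\label{lem:spectrum}
For given $\xi$ and $t$, the eigenvalues of $M_Y$ on $I(\xi,t)[Y\ot N]$ lie in a finite subset of $\C^\times$ which does not depend on $Y$.
\end{lemma}

\begin{proof}
The invertible $H$-linear operator $M_Y(t)=\cK_Y^{-1}(1\ot t^{-1}kt)$ preserves the $H$-submodules $Y\ot N_{\ge d}$. Its eigenvalues on $\Hom_H(Y\ot N,\xi)$ are therefore those of
\[
\operatorname{gr}M_Y(t)=R_X^{-1}(1\ot\cK_0^{-1})(R_X)_{21}^{-1}(1\ot t^{-1}k_0t).
\]
This operator preserves $Y_\mu\ot N$ for each simple $U_X$-summand $Y_\mu$ of $Y$, say of highest weight $\mu$. Its restriction only depends on $\mu+\Theta\mu$. Indeed, if $\mu$ is replaced by $\mu+\delta$ with $\delta\in P^{-\Theta}$, then $\delta$ is orthogonal to $Q_X$. As $\cK_0^{-1}$ maps weight $\eta$ to weight $\Theta\eta$, the two $R$-matrices change by factors $q^{-(\delta,\eta)}$ and $q^{-(\delta,\Theta\eta)}$, which cancel. Finally, $\Hom_H(\xi_\mu\ot N,\xi)$ is nonzero only if $\xi_\mu$ occurs in $\xi\ot N^*$, and this leaves finitely many values of $\mu+\Theta\mu$.
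\end{proof}

\begin{theorem}\label{thm:length}
For given $\xi$ and $t$ there exists $Y_0\in\cC$ such that $V[Y_0]\neq0$ for every nonzero subquotient $V$ of $I(\xi,t)$. Hence $I(\xi,t)$ has length at most $\dim Y_0$.
\end{theorem}

\begin{proof}
Let $\Omega=c_{N,Y}c_{Y,N}$ and $\cK^\flat=c_{Y,N}^{-1}(\cK\ot1)c_{Y,N}$. Both lie in $\End_B(Y\ot N)$, and in $\cH(Y\ot N)$ we have
\[
1\ot\ell=\Omega\,\cK^\flat M_Y.
\]
Consider this identity on the finite dimensional space $V[Y\ot N]$. The eigenvalues of $1\ot\ell$, $\cK^\flat$ and $M_Y$ lie in finite subsets of $\C^\times$ which do not depend on $Y$ or $V$. Taking determinants, we find $\epsilon>0$, independent of $Y$ and $V$, such that $\Omega$ has an eigenvalue of modulus at least $\epsilon$ whenever $V[Y\ot N]\ne0$.

Now choose $\lambda$ with $V[L(\lambda)]\neq0$ such that $\cas(\lambda)$ is minimal. Suppose that $\lambda-\nu_i$ is dominant and set $Y=L(\lambda-\nu_i)$. Then $Y\ot N$ contains $L(\lambda)$, so $V[Y\ot N]\neq0$. Only summands $L(\lambda')$ with $\cas(\lambda')\ge\cas(\lambda)$ contribute to this space. As $q<1$, all eigenvalues of $\Omega$ on it are at most $Cq^{\cas(\lambda)-\cas(\lambda-\nu_i)}$, where $C$ only depends on $N$. Hence
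\[
\cas(\lambda)-\cas(\lambda-\nu_i)=2(\lambda+\rho,\nu_i)-(\nu_i,\nu_i)
\]
is bounded above independently of $V$. It follows that $\langle\lambda,\alpha_i^\vee\rangle$ is bounded. The same is true if $\lambda-\nu_i$ is not dominant. Thus $\lambda$ lies in a finite set, and we let $Y_0$ be the sum of the corresponding modules $L(\lambda)$. The last claim follows from \eqref{eq:IY} and the exactness of $V\mapsto V[Y_0]$.
\end{proof}

\begin{corollary}\label{cor:finite}
For each character of $Z$ there are finitely many simple Harish-Chandra modules. A Harish-Chandra module has finite length if and only if it is finitely generated and annihilated by an ideal of finite codimension in $Z$.
\end{corollary}

\begin{proof}
A character of $Z$ determines $\gamma_{\mu,t}$ up to the action of $W$. The restriction of $\gamma_{\mu,t}$ to $P^\Theta$ determines $\mu+\Theta\mu$, and its restriction to $P^{-\Theta}$ determines the square of $t|_{P^{-\Theta}}$. Hence only finitely many principal series have the given character. The first claim now follows from Theorems \ref{thm:subquotient} and \ref{thm:length}.

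Let $V$ be finitely generated and annihilated by an ideal of finite codimension. Then all $V[Y]$ are finite dimensional by Theorem \ref{thm:subquotient}. By the first claim a single $Y_0$ detects all simple subquotients of $V$. Every nonzero module has a simple subquotient, so the length of $V$ is at most $\dim V[Y_0]$. The converse is clear.
\end{proof}

\section{The subrepresentation theorem}\label{sec:sub}

In this section we prove Theorem A, with $\g$ again reductive. We first establish three estimates. We then show that there are no cuspidal modules, and conclude by induction over the rank.

Let $\widetilde I$ be a set of representatives of the $\tau$-orbits in $I\setminus X$. For $i\in\widetilde I$ set
\[
\mu_i=\nu_i-\Theta\nu_i=\nu_i+\tau\nu_i,\qquad J(i)=I\setminus\{i,\tau(i)\}.
\]
Let $\cI_i$ be the ideal of all functions in $\cA$ which vanish on $U_{J(i)}$.

\subsection{Three estimates}
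Fix $Y\in\cC$ and write $\cH^\lambda=\cH^\lambda(Y,Y)$ and $z_i=z_{L(\nu_i)}\in\cH(Y)$. The weights of $L(\nu_i)$ have the form $-\nu_i+\beta$ with $\beta\in Q^+$. Here $\beta-\Theta\beta$ lies in $Q^+$, and it is nonzero if $\beta\ne0$, because $\nu_i$ is orthogonal to $Q_X$. By Proposition \ref{prop:central} all exponents of $z_i(t)$ are $\ge-\mu_i$, and the coefficient $D_i$ of $t(-\mu_i)$ is invertible. Lemma \ref{lem:lead} gives
\begin{equation}\label{eq:zi}
z_i\in\bigoplus_{\lambda\le\mu_i}\cH^\lambda,\qquad\lead(z_i^{\mu_i})=D_i,
\end{equation}
where $z_i^{\mu_i}$ denotes the component in $\cH^{\mu_i}$. In particular, $\mu_i\in\Lambda^+$.

The first estimate says that an element of $\cH^\lambda$ is controlled by its leading coefficient.

\begin{lemma}\label{lem:est1}
There exist a finite set $\Gamma\subset\Lambda^+$ and a constant $C$ with the following property. Every $\lambda\in\Q Q$ with $\cH^\lambda\ne0$ can be written as $\lambda=\omega+\sum_in_i\mu_i$ with $\omega\in\Gamma$ and $n_i\in\N_0$, and
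\[
\|h\|\le C^{\,1+\sum_in_i}\,\|\lead(h)\|\qquad\mbox{for all $h\in\cH^\lambda$.}
\]
\end{lemma}

\begin{proof}
A weight $\lambda\in\Lambda^+\cap\Q Q$ is dominant, orthogonal to $Q_X$ and $\tau$-invariant. Hence it is a nonnegative rational combination of the $\mu_i$, and $\Lambda^+\cap\Q Q$ is contained in finitely many translates of $\sum_i\N_0\mu_i$. Order it by $\lambda\preceq\lambda+\mu_i$. By Lemma \ref{lem:lead} we have $\dim\cH^\lambda\le(\dim Y)^2$. By Dickson's lemma, each level set $\{\lambda\mid\dim\cH^\lambda=d\}$ with $d>0$ has finitely many minimal elements. Let $\Gamma$ be the set of all these elements.

Given $\lambda$, write $\lambda=\omega+\sum_in_i\mu_i$ with $\omega\in\Gamma$ and $\dim\cH^\omega=\dim\cH^\lambda$. For $h'\in\cH^\omega$ let $h$ be the component of $\big(\prod_iz_i^{n_i}\big)h'$ in $\cH^\lambda$. By \eqref{eq:zi} we have $\lead(h)=\big(\prod_iD_i^{n_i}\big)\lead(h')$. Hence $h'\mapsto h$ is injective and therefore bijective. The estimate follows, because left multiplication by $z_i$ is bounded, $D_i$ is invertible, and $\lead$ is injective on the finitely many spaces $\cH^\omega$.
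\end{proof}

The second estimate says that $a_{\mu_i}$ contracts the ideal $\cI_i$. Let $\delta>0$ be the minimum of the numbers $(\mu_i,\alpha_i)=(\mu_i,\alpha_{\tau(i)})$ for $i\in\widetilde I$.

\begin{lemma}\label{lem:est2}
Let $a=a_{\mu_i}$, let $r\ge1$ and $x\in\cI_i^{\,r}$. There exist $m\in\N_0$, elements $y_0,\dots,y_m\in\cA$ and numbers $d_0,\dots,d_m\ge r\delta$ such that
\[
x\,a^n=\sum_{l=0}^mq^{nd_l}\,a^{n-m}\,y_l\qquad\mbox{for all $n\ge m$.}
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:A}(1) we may restrict all functions to $U^-U^0$. There we have $x=\sum_{\beta\in Q^+}x_\beta$, a finite sum, where $x_\beta$ is supported on $U^0U^-_{-\beta}$. This decomposition is compatible with products. For elements of $\cI_i$ the components with $\beta\in Q_{J(i)}$ vanish. Hence $x_\beta\neq0$ implies $(\mu_i,\beta)\ge r\delta$.

The function $a$ is supported on $U^0$, and $a(K_\lambda)=q^{-(\lambda,\mu_i)}$. The formula for $\Delta(F_j)$ therefore gives
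\[
x_\beta\,a=q^{(\mu_i,\beta)}\,a\,x_\beta.
\]
We may assume $x\ne0$. Let $d_0,\dots,d_m$ be the distinct values of $(\mu_i,\beta)$ which occur, and let $x_{(l)}$ be the sum of all $x_\beta$ with $(\mu_i,\beta)=d_l$. Then $a^{m-j}xa^j=\sum_lq^{jd_l}a^mx_{(l)}$ for $j=0,\dots,m$. The Vandermonde matrix $(q^{jd_l})$ is invertible, so each $a^mx_{(l)}$ is the restriction of an element $y_l\in\cA$. The claim follows from $xa^n=\sum_lq^{nd_l}a^nx_{(l)}$.
\end{proof}

The third estimate bounds the growth of matrix coefficients. It is essential that the constant $C$ below does not depend on $v$.

\begin{lemma}\label{lem:est3}
Let $V$ be a subquotient of $I(\xi,t)$ and let $p\in\Hom_B(V,Y)$. There exists $C$ such that for each $v\in V$ there is a constant $K_v$ with
\[
\|p(va)\|\le K_v\,C^n\,\|a\|\qquad\mbox{for all $n\in\N_0$ and $a\in\cA\cap\cO^{\le n}$.}
\]
\end{lemma}

\begin{proof}
Write $v=f'(y')$ with $Y'\in\cC$, $f'\in V[Y']$ and $y'\in Y'$. Consider the $B$-linear map
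\[
\psi:Y'\ot(\cA\cap\cO^{\le n})\to Y,\qquad y\ot a\mapsto p(f'(y)a).
\]
Its Hilbert space adjoint $h$ lies in $\cH(Y,Y')$, and $\|h\|^2=\tr(\psi\circ h)=\tr(p\circ(f'h))$. By \eqref{eq:IY} the right hand side is a linear function of $h(t)$, and this function does not depend on $n$. Hence \eqref{eq:evalbound} gives $\|h\|^2\le KC^n\|h\|$, where $C$ only depends on $t$. As $\|\psi\|\le\|h\|$, the claim follows.
\end{proof}

\subsection{There are no cuspidal modules}

\begin{proposition}\label{prop:nocusp}
Assume that $X\ne I$, and let $V$ be a simple Harish-Chandra module. Then $V\neq V\cI_i$ for some $i\in\widetilde I$.
\end{proposition}

\begin{proof}
Suppose that $V=V\cI_i$ for all $i$. Then $V=V\cI_i^{\,r}$ for all $i$ and $r$. By Theorem \ref{thm:subquotient} the module $V$ is a subquotient of some $I(\xi,t_0)$. Choose $Y\in\cC$, $f\in V[Y]$ and $p\in\Hom_B(V,Y)$ with $\tr(p\circ f)\neq0$, and define
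\[
\varphi(h)=\tr(p\circ(fh))\qquad\mbox{for $h\in\cH(Y)$.}
\]
Then $\varphi(1)\ne0$, and by \eqref{eq:IY} the value $\varphi(h)$ is a linear function of $h(t_0)$. Let $\Phi_\lambda\in\cH^\lambda$ be the element with $\Phi_\lambda^\dagger(y\ot a)=p(f(y)a)$ for $a\in\cA^\lambda$. Then
\begin{equation}\label{eq:Riesz}
\varphi(h)=\langle\Phi_\lambda,h\rangle\qquad\mbox{for all $h\in\cH^\lambda$.}
\end{equation}
For the rest of the proof $\lambda$ ranges over $\Lambda^+\cap\Q Q$. We write $\cH^\circ$ for the sum of the corresponding spaces $\cH^\lambda$. This is a unital $*$-subalgebra of $\cH(Y)$, and it contains the elements $z_i$ by \eqref{eq:zi}.

\smallskip
\noindent\emph{Step 1. For every $\epsilon>0$ there exists $K$ such that $\|\Phi_\lambda\|\le K\epsilon^{|\lambda|}$ for all $\lambda$.}

Fix $r\ge1$. Below, the constants $C_1,C_2,C_3$ are independent of $\lambda$ and $r$, while $K$ denotes constants which are independent of $\lambda$. Let $\cH^\lambda\neq0$ and write $\lambda=\omega+\sum_jn_j\mu_j$ as in Lemma \ref{lem:est1}. Choose $i$ such that $n=n_i$ is the largest of the $n_j$. Then $n+1$ and $|\lambda|+1$ are bounded by constant multiples of each other. Moreover,
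\[
a_\lambda=a_{\mu_i}^{\,n}\,a_\omega\prod_{j\ne i}a_{\mu_j}^{\,n_j}.
\]
For each $y$ in a basis of $Y$ write $f(y)=\sum_ev_ex_e$, a finite sum with $v_e\in V$ and $x_e\in\cI_i^{\,r}$. Left multiplication by each element of $\cA$ is bounded. Hence Lemma \ref{lem:est2} gives
\[
\|x_ea_\lambda\|\le K\,q^{nr\delta}\,C_1^{\,n}.
\]
The finitely many $\lambda$ with $n<m$ are absorbed into $K$. The element $x_ea_\lambda$ lies in $\cO^{\le|\lambda|+K}$, and therefore Lemma \ref{lem:est3} implies
\[
\|p(f(y)a_\lambda)\|\le\sum_e\|p(v_e\,x_ea_\lambda)\|\le K\,q^{nr\delta}\,C_2^{\,n}.
\]
As $a_\lambda(1)=1$, the norms $\|a_\lambda\|^{-1}$ grow at most exponentially by \eqref{eq:evalbound}. Now \eqref{eq:leaddagger} and Lemma \ref{lem:est1} give $\|\Phi_\lambda\|\le K(q^{r\delta}C_3)^n$. Since $r$ is arbitrary, this proves Step 1.

\smallskip
By Step 1 and \eqref{eq:evalbound} the series
\[
\Phi(t)=\sum_\lambda\Phi_\lambda(t)
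\]
converges absolutely and locally uniformly on $T$. It defines a holomorphic function with values in $\End(Y)$.

\smallskip
\noindent\emph{Step 2. The function $\Phi$ vanishes identically.}

Pick $i\in\widetilde I$. The element $z=z_i$ acts on $V[Y]$ by a scalar $\chi$. Hence $\varphi((z-\chi)h)=0$ for all $h\in\cH^\circ$. By \eqref{eq:Riesz} this means that
\[
\sum_\lambda\big\langle(z^*-\bar\chi)\Phi_\lambda,\,h\big\rangle=0\qquad\mbox{for all $h\in\cH^\circ$,}
\]
where only finitely many terms are nonzero. Thus each component of the formal sum $\sum_\lambda(z^*-\bar\chi)\Phi_\lambda$ vanishes. Multiplication by $z^*$ is bounded and changes $|\lambda|$ by a bounded amount. By Step 1 we may therefore evaluate at $t$ and rearrange, and we get
\[
(z^*(t)-\bar\chi)\,\Phi(t)=0.
\]
For $t$ in the compact torus $\Hom(P,S^1)$ we have $z^*(t)=z(t)^*$. On each $H$-isotypic component of $Y$ the operator $z(t)$ is a scalar Laurent polynomial in $t$, and this polynomial is not constant as $D_i$ is invertible. Hence $z^*(t)-\bar\chi$ is invertible on a dense subset of the compact torus. It follows that $\Phi$ vanishes on the compact torus, and hence on $T$.

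\smallskip
Finally, $\varphi(h)$ is a linear function of $h(t_0)$, and $\sum_\lambda\Phi_\lambda(t_0)=0$ by Step 2. With \eqref{eq:Riesz} we obtain
\[
0=\sum_\lambda\varphi(\Phi_\lambda)=\sum_\lambda\|\Phi_\lambda\|^2.
\]
Thus $\Phi_0=0$, which contradicts $\varphi(1)\neq0$.
\end{proof}

\subsection{Induction over the rank}

\begin{theorem}\label{thm:sub}
Every simple Harish-Chandra module is isomorphic to a submodule of a principal series module.
\end{theorem}

\begin{proof}
For $t\in T$ let $\mathfrak{m}_t=\{a\in\cA\mid a(t)=0\}$. We show by induction on $|I\setminus X|$ that any simple module $V$ satisfies $V\neq V\mathfrak{m}_t$ for some $t$. Observe that $V$ is finitely generated over $\cA$, since any simple $B$-submodule generates it. If $I=X$, then $\cA=\C[P^{-\Theta}]$ and the claim follows from Nakayama's lemma.

Assume that $I\neq X$. By Proposition \ref{prop:nocusp} we can choose $i$ with $V\ne V\cI_i$. Set $J=J(i)$, and let $\cA_J$ be the algebra defined as $\cA$ for the pair $(U_J,B_J)$. As $\rho-\rho_J$ is orthogonal to $Q_J$, restriction of functions is a $U_J$-linear $*$-homomorphism $\cA\to\cA_J$ with kernel $\cI_i$. Hence
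\[
V_J=V\ot_\cA\cA_J
\]
is a finitely generated Harish-Chandra module for $(U_J,B_J)$.

The image of $\cA$ in $\cA_J$ is a $U_J$-submodule, so it is a sum of components $\cA_J^\lambda$ by Lemma \ref{lem:A}(3). It is also a $*$-subalgebra. Therefore its orthogonal complement is a left $\cA$-submodule of $\cA_J$. It follows that $V/V\cI_i$ is a direct summand of the vector space $V_J$, and so $V_J\ne0$.

By the induction hypothesis, applied to a simple quotient of $V_J$, there exist $t\in T$ and a nonzero functional $g$ on $V_J$ with $g(va)=a(t)g(v)$ for all $a\in\cA_J$. As $V\ot1$ generates $V_J$, the restriction of $g$ to $V\ot1$ is nonzero. Hence $V\ne V\mathfrak{m}_t$, which completes the induction.

By Lemma \ref{lem:A}(2) the ideal $\mathfrak{m}_t$ is $H$-stable. Thus $V/V\mathfrak{m}_t$ is a nonzero $H$-module, and it has an integral simple quotient $\xi$. By \eqref{eq:Frob} we obtain a nonzero morphism $V\to I(\xi,t)$. It is injective because $V$ is simple.
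\end{proof}

\section{Reduction to rank one}\label{sec:rankone}

In this section we prove Theorem C. Assume that $X\neq I$, and let $J$ range over the subsets $X\cup\{i,\tau(i)\}$ with $i\in I\setminus X$. Let $\cH_J(Y,Y')$ be the Hecke space of the pair $(U_J,B_J)$. Let $u_\lambda\in L(\lambda)$ be a lowest weight vector and set $L_J(\lambda)=U_Ju_\lambda$.

\begin{lemma}\label{lem:extend}
Let $\lambda$ be dominant and $Y,Y'\in\cC$. Suppose that a linear map $g:Y'\ot u_\lambda\to Y$ extends to a $B_J$-linear map on $Y'\ot L_J(\lambda)$ for each $J$. Then $g$ extends to a $B$-linear map on $Y'\ot L(\lambda)$.
\end{lemma}

\begin{proof}
Set $H^-=\cM_X^-U^0_\Theta$, and let $M(\lambda)$ be the Verma module with lowest weight vector $u_\lambda$ of weight $-\lambda$. The subspace $Y'\ot u_\lambda$ is $H^-$-stable, and $g$ is $H^-$-linear. Applying $*$ to Theorem \ref{thm:basis} gives a basis of $B$ as a right $H^-$-module which consists of monomials in the $B_i^*$. By \eqref{eq:Bistar} the action map
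\[
B\ot_{H^-}(Y'\ot u_\lambda)\to Y'\ot M(\lambda)
\]
is therefore bijective. Hence $g$ extends to a $B$-linear map $\hat g$ on $Y'\ot M(\lambda)$.

By Lemma \ref{lem:Iwasawa}, applied to $U_J$, the restriction of $\hat g$ to $Y'\ot U_Ju_\lambda$ is determined by $g$. So it factors through $Y'\ot L_J(\lambda)$. Every $j\in I$ lies in some $J$, and thus $\hat g$ vanishes on $Y'\ot E_j^{\langle\lambda,\alpha_j^\vee\rangle+1}u_\lambda$ for all $j\in I$. The vectors $E_j^{\langle\lambda,\alpha_j^\vee\rangle+1}u_\lambda$ are lowest weight vectors which generate the kernel of $M(\lambda)\to L(\lambda)$. Again by Lemma \ref{lem:Iwasawa}, the map $\hat g$ factors through $Y'\ot L(\lambda)$.
\end{proof}

\begin{theorem}\label{thm:rankone}
As subspaces of $\Hom_H(Y,Y')\ot\C[P^{-\Theta}]$ we have
\[
\cH(Y,Y')=\bigcap_J\cH_J(Y,Y').
\]
\end{theorem}

\begin{proof}
Restriction of functions to $U_J$ gives the inclusion $\subseteq$. Conversely, let $F\neq0$ lie in the intersection. Let $-\lambda$ be a minimal exponent of $F$, with coefficient $D$. Fix $J$ and consider $F$ as an element of $\cH_J(Y,Y')$. By Lemma \ref{lem:lead} for $U_J$ and the minimality of $-\lambda$, the component $F^\lambda\in\cH_J^\lambda(Y,Y')$ is nonzero and $\lead(F^\lambda)=D$. In particular, $\lambda$ is dominant for each $J$, and hence dominant.

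Each $L_J(\lambda)$ has a $B_J$-invariant functional which is nonzero on $u_\lambda$. Lemma \ref{lem:extend} for the trivial modules shows that $\lambda\in\Lambda^+$. By \eqref{eq:leaddagger} the map $y'\ot u_\lambda\mapsto D^*y'$ also satisfies the assumption of Lemma \ref{lem:extend}. After rescaling, the adjoint of its extension is an element $h\in\cH^\lambda(Y,Y')$ with $\lead(h)=D$.

Now $F-h$ lies in the intersection, it does not have the exponent $-\lambda$, and all its new exponents are $>-\lambda$. We repeat this step. Minimal exponents are always antidominant, and there are only finitely many dominant weights below a given weight. Hence we arrive at $0$ after finitely many steps.
\end{proof}

\end{document}
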